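\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,longtable}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\el}{\mathfrak l}
\newcommand{\te}{\mathfrak t}
\newcommand{\ah}{\mathfrak a}
\newcommand{\z}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\N}{\mathfrak N}
\newcommand{\co}{\mathcal O}
\newcommand{\bO}{\mathbf O}
\newcommand{\bC}{\mathbf C}
\newcommand{\V}{\mathbb V}
\newcommand{\ov}{\overline}
\newcommand{\md}{/\!\!/}
\newcommand{\lb}{\lambda}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\rank}{\operatorname{rank}}
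\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Joins of adjoint orbits and higher secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\co_1,\dots,\co_k$ be adjoint orbits of a connected reductive group $G$, and $J$ the closure of $\co_1+\dots+\co_k$. We express $\dim J$ as a minimum over Levi subalgebras. The minimising subalgebra $\m$ is unique up to conjugacy, and $J=\ov{G{\cdot}(z+\ah+n)}$, where $z$ is central in $\m$, $\ah$ is a Cartan subalgebra of $[\m,\m]$, and $n$ is a nilpotent element computed from Slodowy slices. This describes all joins and all higher secant varieties of nilpotent orbits. We also show that the nilpotent orbits of a simple Lie algebra form a commutative monoid, which reduces every join to a join of two orbits, and we list these joins in all types.
\end{abstract}
\maketitle
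\tableofcontents

\section{Introduction}

We work over $\mathbb C$. Let $G$ be a connected reductive group with Lie algebra $\g$. For a tuple $\bO=(\co_1,\dots,\co_k)$ of adjoint orbits, set
\[ J(\bO)=\ov{\co_1+\dots+\co_k}\subset\g .\]
If the orbits are nilpotent and nonzero, this is the affine cone over the {\it join} of the varieties $\ov{\mathbb P\co_i}$. If they all equal $\co$, it is the cone $\CS_k(\co)$ over the $k$-th {\it secant variety}.

For $G$ simple and $\co$ nilpotent, Panyushev \cite[Theorems 3.3, 3.10]{P} proves that
\[ \CS_2(\co)=\ov{G{\cdot}\te_\co},\qquad \dim\CS_2(\co)=2\dim\co-2c(\co)-r(\co), \]
where $\te_\co$ is a subspace of a Cartan subalgebra, and $c$ and $r$ are the complexity and rank. His method of doubled actions needs two equal factors, and higher secant varieties and joins are not determined in \cite[\S8.5]{P}. In the classical algebras, higher secant varieties were studied case by case by Omoda \cite{O} and, for the minimal orbit, by Baur and Draisma \cite{BD}. See \cite{KOY,BDG} for further results on minimal orbits.

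We determine $J(\bO)$ for any number of arbitrary adjoint orbits. First,
\begin{equation}\label{eq:min}
\dim J(\bO)=\min_{\m}\Bigl(\dim[\m,\m]+\sum_{i=1}^k\bigl(\dim\co_i-\dim(\ov{\co_i}\cap\m)\bigr)\Bigr),
\end{equation}
where $\m$ ranges over the Levi subalgebras of $\g$. Secondly, the minimising $\m$ is unique up to conjugacy, and
\begin{equation}\label{eq:shape}
J(\bO)=\ov{G{\cdot}(z+\ah+n)} .
\end{equation}
Here $\ah$ is a Cartan subalgebra of $[\m,\m]$, the element $z$ is an explicit central element of $\m$ (zero for nilpotent orbits), and $n$ is nilpotent and commutes with $z+\ah$. Unlike in the case of $\CS_2(\co)$, the element $n$ is often nonzero. Theorem~\ref{thm:n} gives a formula for it. The proofs of these results use no classification.

Now let $G$ be simple. For nilpotent orbits, $J(\co_1,\co_2)$ contains a unique largest nilpotent orbit, which we denote by $\co_1*\co_2$. We prove that this product is associative and that, for $\co_k\ne\{0\}$,
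\[ J(\co_1,\dots,\co_k)=J(\co_1*\dots*\co_{k-1},\co_k). \]
We then compute the join of every pair of nilpotent orbits. One consequence is that $\CS_k(\co)=\ov{G{\cdot}\ah}$ for all $k\ge2$, unless $\g=\fsp_N$ and $k\cdot\rank(e)$, $e\in\co$, is odd and less than $N$.

That the image of a moment map has the general shape \eqref{eq:shape} is known from the theory of Hamiltonian actions of Knop, Vinberg and Losev, see \cite{Kn,L}. Our contribution is to identify $z$, $\ah$ and $n$. We use one theorem of \cite{L} in an essential way. For $\gl_N$, the existence of irreducible tuples in given orbits with given sum was settled by Crawley-Boevey \cite{CB}. The related question of generation by generic elements of conjugacy classes is treated in \cite{BGG}. The rule of deleting the largest Jordan blocks in Theorem~\ref{thm:cl} is familiar from generic low rank perturbations \cite{MD,BMRR}, where the perturbation is not confined to an orbit.

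Section~\ref{s:prel} collects the invariant theory that we need. The structure theorems occupy Section~\ref{s:main}, and the product $*$ is studied in Section~\ref{s:prod}. Sections~\ref{s:cl} and~\ref{s:exc} deal with the classical and the exceptional algebras, and Section~\ref{s:sec} with higher secant varieties.

\smallskip\noindent\underline{Main notation}.
\begin{itemize}
\item[--] $\te$ is a fixed Cartan subalgebra, $W$ the Weyl group, and $\N$ the nilpotent cone;
\item[--] $\pi:\g\to\g\md G$ is the quotient map;
\item[--] $\perp$ and the projections $\pr$ refer to an invariant form $(\,,)$ on $\g$, the trace form of a faithful representation;
\item[--] $\m'=[\m,\m]$, and $\z(\m)$ is the centre of $\m$;
\item[--] $\g^x=\bigcap_i\g^{x_i}$ is the centraliser of a tuple $x=(x_1,\dots,x_k)$.
\end{itemize}
Standard facts on nilpotent orbits can be found in \cite{CM}.

\section{Sums of orbits and invariants}\label{s:prel}

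Put $J=J(\bO)$ and $X=\prod_i\ov{\co_i}$, and let $\mu:X\to\g$ be the sum. It is the moment map for the diagonal action. Set $\delta(\bO)=\dim X-\dim J$. For every $x\in\g^k$,
\begin{equation}\label{eq:terr}
\textstyle\sum_i[\g,x_i]=(\g^x)^\perp .
\end{equation}
Hence, as noted in \cite{P}, $\dim J$ is the maximal dimension of a $G$-orbit in $X$.

\begin{thm}[Losev {\cite[Theorem 1.2.9(1)]{L}}]\label{thm:losev}
Let $Y$ be a normal irreducible affine Hamiltonian $G$-variety that is stratified by finitely many symplectic leaves. Then a general fibre of $Y\to Y\md G$ contains a dense orbit.
\end{thm}

\noindent The hypothesis in \cite{L} is that $Y$ be strongly equidefectinal. It follows from ours by \cite[Proposition 3.1.7]{L}.

\begin{lm}\label{lm:quot}
We have $\delta(\bO)=\dim X\md G$. In particular, $\delta(\bO)\ge\dim\pi(J)$.
\end{lm}
\begin{proof}
An adjoint orbit closure is locally the product of a symplectic manifold and a nilpotent orbit closure in a Levi subalgebra. So the normalisation of $X$ has symplectic singularities \cite{P91}, and therefore finitely many leaves \cite{Ka}. Apply Theorem~\ref{thm:losev} to it. Normalisation changes neither the generic orbit dimension nor the dimension of the quotient.
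\end{proof}

\begin{lm}\label{lm:sub}
Let $M\subset G$ be connected and reductive, and let $C_i\subset\ov{\co_i}\cap\m$ be $M$-orbits. Then $(\prod\ov{C_i})\md M\to X\md G$ is finite, and
\[ \delta(\bO)\ge\delta(\bC)\ge\textstyle\sum_i\dim C_i-\dim\m' .\]
\end{lm}
\begin{proof}
The map $\m^k\md M\to\g^k\md G$ is finite (cf.~\cite{V}). Indeed, a tuple of $\m^k$ in the null cone of $G$ generates a subalgebra of nilpotent elements, so it lies in the null cone of $M$. Lemma~\ref{lm:quot} now gives the first inequality. The second holds because $J(\bC)$ lies in a coset of $\m'$.
\end{proof}

\section{The closure of a sum of orbits}\label{s:main}

A {\it datum} for $\bO$ is a pair $(\m,\bC)$, where $\m\supset\te$ is a Levi subalgebra and each $C_i$ is an $M$-orbit in $\ov{\co_i}\cap\m$. There are finitely many data. Set
\[ d(\m,\bC)=\textstyle\sum_i\dim C_i-\dim\m',\qquad \ah=\te\cap\m', \]
and let $z\in\z(\m)$ be the sum of the central components of the $C_i$. The datum is {\it full} if $J(\bC)=z+\m'$, that is, if $\delta(\bC)=d(\m,\bC)$. It is {\it optimal} if $d(\m,\bC)$ is as large as possible.

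\begin{thm}\label{thm:dim}
An optimal datum is full and satisfies $\delta(\bO)=d(\m,\bC)$ and $\pi(J)=\pi(z+\ah)$. Consequently, \eqref{eq:min} holds, and the minimising $\m$ is unique up to conjugacy.
\end{thm}
\begin{proof}
Let $G{\cdot}x\subset X$ be a closed orbit. Then $G^x$ is reductive, and we may assume that a maximal torus $Z$ of $G^x$ has its Lie algebra in $\te$. For $\m=\g^Z$ we have $x\in\m^k$ and $\m^x=\operatorname{Lie}Z=\z(\m)$. By \eqref{eq:terr} for $M$, the datum with $C_i=M{\cdot}x_i$ is full.

Thus $X\md G$ is covered by the images of the varieties $(\prod\ov{C_i})\md M$ for the full data. These images are closed, of dimension $d(\m,\bC)$, by Lemmas~\ref{lm:quot} and~\ref{lm:sub}. As $X\md G$ is irreducible, $\delta(\bO)=d(\m,\bC)$ for some datum.

Hence both inequalities of Lemma~\ref{lm:sub} are equalities for every optimal datum. Such a datum is therefore full, and $(\prod\ov{C_i})\md M\to X\md G$ is onto. It follows that $\pi(J)=\pi(z+\m')=\pi(z+\ah)$. This determines $\ah$ up to $W$. The roots of $\m$ are the roots lying in $\ah$, so it also determines $\m$.
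\end{proof}

Fix an optimal datum. Let $\el$ be the centraliser of the set $z+\ah$, and $\h=\el\cap\ah^\perp$. Then $\el=\ah\oplus\h$, and $\h$ is reductive with Cartan subalgebra $\z(\m)$. Let $L$ and $H$ be the corresponding connected groups, and let $\el\oplus\mathfrak u$ be a parabolic subalgebra with nilradical $\mathfrak u$. Call $y\in z+\ah$ {\it general} if $\g^y=\el$ and $y$ lies on no other $W$-translate of $z+\ah$.

\begin{thm}\label{thm:shape}
There is a nilpotent $n\in\h$ such that
\[ J=\ov{G{\cdot}(z+\ah+n)}=G{\cdot}(z+\ah+\ov{H{\cdot}n}+\mathfrak u),\qquad \dim J=\dim G/H+\dim H{\cdot}n. \]
\end{thm}
\begin{proof}
By Theorem~\ref{thm:dim}, almost every element of $J$ is conjugate to the sum of a general element of $z+\ah$ and a nilpotent element of $\h$. There are finitely many nilpotent $H$-orbits. So there is $n$ such that $G{\cdot}(F+n)$ is dense in $J$, where $F=\{s\in z+\ah\mid s+n\in J\}$. The set $F$ is closed and $\pi(F)$ is dense in $\pi(z+\ah)$, whence $F=z+\ah$. This gives the first equality and the dimension.

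The set $z+\ah+\ov{H{\cdot}n}+\mathfrak u$ is closed and stable under a parabolic subgroup, so its $G$-saturation is closed. For general $s$ and nilpotent $n'\in\h$, the coset $s+n'+\mathfrak u$ is a single $\exp(\mathfrak u)$-orbit. The second equality follows.
\end{proof}

Let $\tilde L$ be the normaliser of $z+\ah$ in $G$, a finite extension of $L$. Put $\mathcal C=\tilde L{\cdot}\ov{H{\cdot}n}$. This is a closed cone in $\N\cap\h$, and $n$ may be replaced by any element of $\tilde L{\cdot}n$.

\begin{lm}\label{lm:curve}
Let $y\in z+\ah$ be general.
\begin{itemize}
\item[\sf(i)] If $n'\in\h$ is nilpotent and $y+n'\in J$, then $n'\in\mathcal C$.
\item[\sf(ii)] If $\gamma(t)=y+t^j\xi+O(t^{j+1})$ is a holomorphic curve in $J$, $j\ge1$, then $\pr_\h(\xi)\in\mathcal C$.
\end{itemize}
\end{lm}
\begin{proof}
{\sf(i)} By Theorem~\ref{thm:shape}, $y+n'$ is conjugate to an element of $s+n''+\mathfrak u$ with $s\in z+\ah$ and $n''\in\ov{H{\cdot}n}$. Then $s=wy$ for some $w\in W$. Since $y$ is general, $w$ preserves $z+\ah$, and $s$ is general too. Hence $y+n'$ is conjugate to $s+n''$, and the conjugating element lies in $\tilde L$.

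{\sf(ii)} An element of $J\cap\el$ close to $y$ has its semisimple part in $z+\ah$, because no other $W$-translate passes through $y$. By {\sf(i)}, it lies in $y+\ah+\mathcal C$. Since $\g=\el\oplus[\g,y]$, the inverse function theorem shows that $\gamma(t)$ is conjugate to $y+\ell(t)$, where $\ell(t)\in\el$ and $\ell(t)=t^j\pr_\el(\xi)+O(t^{j+1})$. Now $\ell(t)$ lies in the closed cone $\ah+\mathcal C$. Divide by $t^j$ and let $t\to0$.
\end{proof}

As the datum is full, we can fix $x\in\prod C_i$ such that $\m^x=\z(\m)$ and $y=\mu(x)$ is a general point of $z+\ah$.

\begin{prop}\label{prop:stab}
We have $\g^x=\h$.
\end{prop}
\begin{proof}
By \eqref{eq:terr}, $(\g^x)^\perp\supset\m'+[\g,y]\supset\ah+\el^\perp=\h^\perp$. So $\z(\m)\subset\g^x\subset\h$, and $\g^x$ is the sum of $\z(\m)$ and some root spaces of $\h$. The coroots of $\h$ kill $x$. By $\fsl_2$-theory, a root vector $e_\alpha\in\h$ kills $x$ if and only if $e_{-\alpha}$ does.

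Suppose that neither does. Then $e_\alpha+e_{-\alpha}\in(\g^x)^\perp$. By \eqref{eq:terr}, this vector is the velocity of a curve in $J$ through $y$. It is not nilpotent, contrary to Lemma~\ref{lm:curve}.
\end{proof}

We now compute $n$. Let $x_i=s_i+e_i$ be the Jordan decomposition. Choose an $\fsl_2$-triple $(e_i,h_i,f_i)$ commuting with $\h$ and $s_i$, the zero triple if $e_i=0$. Put $\mathfrak r_i=\g^{s_i}\cap\g^{f_i}$, so that $\g=[\g,x_i]\oplus\mathfrak r_i$, and consider the Slodowy slice
\[ S_i=\{\sigma\in\mathfrak r_i\mid e_i+\sigma\in\N,\ x_i+\sigma\in\ov{\co_i}\}. \]
Near $0$, the first condition follows from the second. The slice is stable under $H$ and under the action $\sigma\mapsto\sigma(t)$ that multiplies the component of $h_i$-weight $-j$ by $t^{2+j}$. Its open part $S_i^\circ$, where $x_i+\sigma\in\co_i$, is a symplectic manifold with $H$-moment map $\pr_\h$, see \cite{GG}.

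Give $\mathcal T=\bigoplus_i[\g,x_i]$ the sum $\omega$ of the Kirillov--Kostant forms. The kernel $\mathcal T_0$ of the sum map $\mathcal T\to\g$ is the skew-orthogonal complement of $\g{\cdot}x$. Its radical is $\el{\cdot}x=\ah{\cdot}x$, which is killed by $\h$. So the sum $V$ of the nontrivial simple $H$-submodules of $\mathcal T_0$ is symplectic. Its moment map is
\[ \phi(v)=\tfrac12\pr_\h\textstyle\sum_i[\xi_i,[\xi_i,x_i]]\quad\text{for } v=([\xi_i,x_i])_i .\]
By \eqref{eq:terr} and Proposition~\ref{prop:stab}, the $H$-module $V$ is determined by
\begin{equation}\label{eq:V}
\textstyle\bigoplus_i[\g,x_i]\simeq\g/\h\oplus V\oplus(\text{a trivial module}).
\end{equation}

\begin{thm}\label{thm:n}
The set $\phi(V)+\pr_\h(S_1)+\dots+\pr_\h(S_k)$ consists of nilpotent elements. Any of its elements whose $H$-orbit has maximal dimension can be taken as $n$.
\end{thm}
\begin{proof}
Let $\Phi(v,\sigma)=\phi(v)+\sum\pr_\h(\sigma_i)$ on $V\times\prod S_i$. With $v=([\xi_i,x_i])_i$, the curve
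\[ \gamma(t)=\textstyle\sum_i\exp(t\ad\xi_i)\bigl(x_i+\sigma_i(t)\bigr) \]
lies in $J$. Its linear term vanishes since $v\in\mathcal T_0$, and its quadratic term projects to $\Phi(v,\sigma)$. By Lemma~\ref{lm:curve}, the image of $\Phi$ lies in $\mathcal C$. The image is $H$-stable, so it suffices to show that its dimension is at least $\dim H{\cdot}n$.

Let $\mathcal T_1$ be an $H$-stable complement to $\g{\cdot}x$ in $\mathcal T$. Write its elements as $([\xi_i,x_i])_i$, with the $\xi_i$ depending on them linearly and $H$-equivariantly. The $G$-equivariant map
\[ G\times_H\bigl(\mathcal T_1\times\textstyle\prod\mathfrak r_i\bigr)\to\g^k,\qquad [g,v,\sigma]\mapsto g{\cdot}\bigl(\exp(\ad\xi_i)(x_i+\sigma_i)\bigr)_i, \]
is a local analytic isomorphism at $[1,0,0]$. It therefore preserves isotropy subalgebras near that point. There are points of $\prod\co_i$ arbitrarily close to $x$ whose orbits have dimension $\dim J$. Hence $\mathcal T_1\times\prod S_i^\circ$ contains an $H$-orbit of dimension $\dim J-\dim G/H=\dim H{\cdot}n$. By \eqref{eq:V}, so does $V\times\prod S_i^\circ$. On this symplectic manifold $\Phi$ is the moment map, and the rank of its differential at a point is the dimension of the orbit of that point.
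\end{proof}

Subscripts in the next statement denote weight spaces for $\z(\m)$.

\begin{cl}\label{cl:wt}
For every $\chi\ne0$,
\[ \dim V_\chi=\textstyle\sum_i\rank(\ad x_i|_{\g_\chi})-\dim\g_\chi+\dim\h_\chi\ \le\ \dim\h_{2\chi}. \]
\end{cl}
\begin{proof}
The equality comes from \eqref{eq:V}. We have $\phi(V_\chi)\subset\h_{2\chi}$ and $\dim\h_{2\chi}\le1$. If the inequality fails, then $\phi(v)=0$ for some nonzero $v\in V_\chi$. Take $v'\in V_{-\chi}$ with $\omega(v,v')\ne0$. Then $\phi(v+v')\in\z(\m)\oplus\h_{-2\chi}$ has nonzero first component, so it is not nilpotent. This contradicts Theorem~\ref{thm:n}.
\end{proof}

\begin{rmk}
For $\bO=(\co,\co)$ with $\co$ nilpotent, comparison with \cite{P} shows that $n=0$ and that $\te_\co$ is conjugate to $\ah$. Thus $\te_\co$ is spanned by roots, and
$2c(\co)+r(\co)=\max_\m\bigl(2\dim(\ov\co\cap\m)-\dim\m'\bigr)$.
\end{rmk}

\section{A product of nilpotent orbits}\label{s:prod}

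From here on, $G$ is simple and the $\co_i$ are nilpotent, so that $z=0$. By Theorem~\ref{thm:shape}, $J(\bO)\cap\N=G{\cdot}(\ov{H{\cdot}n}+\mathfrak u)$. This is the closure of the orbit $\tilde\co$ induced from $(L,n)$, and $\dim\tilde\co=\dim J(\bO)-\dim\ah$. For $k=2$ we write $\tilde\co=\co_1*\co_2$.

\begin{thm}\label{thm:prod}
For every nonzero nilpotent orbit $\co$, one has $J(\bO,\co)=J(\tilde\co,\co)$. The product $*$ makes $\N/G$ a commutative monoid, and $\tilde\co=\co_1*\dots*\co_k$. In particular, $\CS_{2j}(\co)=\CS_2(\co^{*j})$.
\end{thm}
\begin{proof}
Clearly $J(\tilde\co,\co)\subset J(\bO,\co)$, so we compare dimensions.

1) The roots $\alpha\in\ah$ such that $\h$ kills $e_\alpha$ span $\ah$. Indeed, the centraliser of $\h$ is a $\te$-stable subalgebra of $\m$ containing all $x_i$. An element of $\ah$ orthogonal to its roots lies in $\g^x=\h$, and so it is zero.

Since $\co$ spans $\g$, a generic $e\in\co$ satisfies $(e,e_\alpha)\ne0$ for all $\alpha$. Suppose that $a+\eta\in\ah\oplus\h$ commutes with $e$. For the roots above,
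\[ 0=([a+\eta,e],e_\alpha)=-\alpha(a)(e,e_\alpha), \]
whence $a=0$. Thus $\el^e\subset\ah^\perp$.

2) Take a generic pair $(u,e)\in(\ah+n)\times\co$. The tangent space of $J(\bO)$ at $u$ is $[\g,u]+\ah$, and $\g^u\subset\el$. By 1) and \eqref{eq:terr}, $\ah\subset[\g,u]+[\g,e]$. Terracini's lemma gives
\[ \dim J(\bO,\co)=\dim([\g,u]+[\g,e])\le\dim J(G{\cdot}u,\co). \]

3) The asymptotic cone of $\ov{G{\cdot}u}$ lies in $J(\bO)\cap\N$ and has dimension $\dim G{\cdot}u=\dim\tilde\co$. So it is the closure of $\tilde\co$. Hence the associated graded algebra of $\mathbb C[\ov{G{\cdot}u}\times\ov\co]$ is, modulo nilpotents, the algebra of functions on the closure of $\tilde\co\times\co$. Both operations commute with taking $G$-invariants and preserve Krull dimension. By Lemma~\ref{lm:quot}, $\dim J(G{\cdot}u,\co)=\dim J(\tilde\co,\co)$. This proves the first claim.

By induction, $(\cdots(\co_1*\co_2)\cdots)*\co_k$ is the dense orbit of $J(\bO)\cap\N$, which does not depend on the order of the factors. The remaining claims follow.
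\end{proof}

It remains to describe the joins of two nonzero orbits. Their products are then obtained by Lusztig--Spaltenstein induction.

\section{Joins in the classical Lie algebras}\label{s:cl}

Let $\g=\g(\V)$ be $\fsl_N$, $\fsp_N$, or $\so_N$, with $N\ge7$ in the last case. Let $\co_1,\co_2$ be nonzero, with partitions $\lb,\nu$ and matrix ranks $q\ge p$. Partitions are padded with zeros. Put
\[ m=\lb_1+\dots+\lb_p,\qquad \rho=(\lb_{p+1}+m-m_0,\ \lb_{p+2},\ \lb_{p+3},\dots), \]
where $m_0=m$ for $\fsl_N$ and $m_0=2[m/2]$ otherwise. Write $\V=\V_0\oplus\V_1$ with $\dim\V_0=m_0$, the sum being orthogonal if there is a form. Let $n_\rho\in\g(\V_1)$ be nilpotent of type $\rho$. For $\so_N$ we describe $J$ up to $O_N$-conjugacy, which matters only if $\lb$ or $\nu$ is very even.

\begin{thm}\label{thm:cl}
For $J(\co_1,\co_2)$, the space $\ah$ is a Cartan subalgebra of $\g(\V_0)$ and $n=n_\rho$, except in the following cases.
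\begin{itemize}
\item[\sf(a)] $\g=\fsl_N$ and both orbits are square-zero. Then $\m'=(\fsl_2)^p$ and $n=n_\rho$.
\item[\sf(b)] $\g=\so_N$, one orbit is square-zero, the other has type $(3^i,2^*,1^*)$ with $i\le1$, and {\sf(d)} does not hold. Then $\m'=(\fsl_2)^{p/2}\subset\gl_p$, $\h=(\fsl_2)^{p/2}\oplus\so(\V_1)$, and $n=n'+n_\rho$. Here $n'\in(\fsl_2)^{p/2}$ is zero if $i=0$ and regular if $i=1$.
\item[\sf(c)] $\g=\so_N$, and either the orbits are as in {\sf(b)} with $i=2$, or $\co_2$ is minimal and $\lb_1=\lb_2\in\{3,4\}$. Then $\m'=\fsl_{m/2}\subset\gl_{m/2}\subset\so(\V_0)$ and $n=n_\rho$.
\item[\sf(d)] $\g=\so_{2p}$ and $\co_1,\co_2$ are the two different orbits of type $(2^p)$. Then $\m'=(\fsl_2)^{p/2-1}$, $\h=(\fsl_2)^{p/2-1}\oplus\so_4$, and $n$ is regular in $\so_4$.
\item[\sf(e)] $\g=\so_8$, and the orbits have types $(4,4)$ and $(2^4)$ and meet the same Levi subalgebra $\gl_4$. Then $\m=\gl_4$ and $n=0$.
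\end{itemize}
\end{thm}
\begin{proof}
If $2p>N$, then $m=N$ and both orbits lie in the poset $\Upsilon_{\sf max}$ of \cite[\S5]{P}. Its least element has $\CS_2=\g$ by \cite[Theorems 5.1--5.3]{P}, so $J=\g$. Assume now that $2p\le N$. Then $m_0\ge2p$. Call a partition {\it balanced} if its parts differ by at most one.

\smallskip
{\it Step 1. Outside case {\sf(d)}, a generic element of $J$ has exactly $m_0$ nonzero eigenvalues, and has type $\rho$ on its generalised kernel.}

Let $\kappa$ be that type. Invariant factors interlace under a perturbation of rank $p$ \cite{T}, so $\kappa_j\ge\lb_{j+p}$. Hence there are at most $m_0$ nonzero eigenvalues.

Let $\lb^\circ$ be the balanced partition of $m_0$ into $p$ parts. Its parts are at least $2$. They come in equal pairs for $\so_N$, and do so up to a single even part for $\fsp_N$. We have $(\lb^\circ,1^*)\le\lb$ and $(2^p,1^*)\le\nu$. Realise each part $a$ for $\fsl_N$, and each pair $(a,a)$ otherwise, by a regular nilpotent element of $\gl_a$. Realise an unpaired part in $\fsp_a$. Adding the lowest root vector in each block gives an element of $J$ that is invertible on $\V_0$. The labels of very even orbits obstruct this only in case {\sf(d)}.

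So there are exactly $m_0$ nonzero eigenvalues, and $\kappa=\rho$ if $m$ equals $m_0$ or $N$.

Otherwise $\lb_p=\lb_{p+1}=:a$, with $a$ odd for $\fsp_N$ and even for $\so_N$, and we must show that $\kappa_1>a$. By semicontinuity of the rank of the $a$-th power, it suffices to find one element of $J$ with $m_0$ nonzero eigenvalues and a nilpotent block of size $a+1$. If $a=1$, apply the construction above to $(\lb^\circ,2,1^*)\le\lb$, leaving the extra block alone. If $a>1$, apply what has been proved to $(\lb_1,\dots,\lb_{p+1})$ and $(2^p,1^*)$ in dimension $m+a$. The resulting $\kappa$ is $(a+1)$ or $(a,1)$, and the latter is not an admissible partition.

\smallskip
{\it Step 2. The possible optimal data.}
The algebra $\m$ consists of blocks $\gl(A_j)$ and, if there is a form, a block $\g(B)$, where $\dim B\ne2$ for $\so_N$. Call a block {\it large} if its derived algebra is nonzero. Call $\m$ {\it standard} if it has only one large block and, in the presence of a form, this block is $B$. If $\m$ is standard, Step~1 gives the main assertion of the theorem.

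Write $x=(e,f)$, and let $A=A_j$ be large, of dimension $a$. Then $e+f$ is a generic element of $\fsl(A)$. It is invertible, so
\begin{equation}\label{eq:ker}
\dim\ker e_A+\dim\ker f_A\le a.
\end{equation}
If $e_A^2=f_A^2=0$, then $(e_A+f_A)^2$ commutes with $e_A$ and $f_A$. It is then scalar, and so $a=2$. By Lemma~\ref{lm:quot}, the contribution of $A$ to $d(\m,\bC)$ satisfies
\[ \delta_A=a^2+1-\dim\gl(A)^e-\dim\gl(A)^f\ge a-1 .\]

Let $o$ be the total number of odd Jordan blocks of $e_A$ and $f_A$. By \eqref{eq:ker}, $o\le a$. On $S^2A$ and $\Lambda^2A$, the dimensions of the kernels of $e$ and $f$ add up to $\frac12(a^2+1-\delta_A\pm o)$, respectively.

For $\fsp_N$, apply Corollary~\ref{cl:wt} to $\g_\chi=S^2A$. If $a\ge3$, it gives $\delta_A=o+1-a\le1$. If $a=2$, it gives $2\le0$. Both are absurd, so $\m$ is always standard for $\fsp_N$.

Let $\g=\fsl_N$ or $\so_N$. Suppose that $U$ is a second large block, and take $\g_\chi=A\otimes U^*$. Here $\h_\chi=0$, and $\h_{2\chi}=0$ unless $U=B$ and $a=2$. If $\h_{2\chi}=0$, then the kernels of $e$ and $f$ on $\g_\chi$ have total dimension $a\dim U$. The first kernel has dimension $\sum\min(s,t)$, the sum being over the Jordan block sizes $s$ of $e_A$ and $t$ of $e_U$. This is at most $\dim U\cdot\dim\ker e_A$, and likewise for $f$. So \eqref{eq:ker} is an equality, and every block of $e_U$ (resp.\ $f_U$) is at most as large as every block of $e_A$ (resp.\ $f_A$). Since $e_U,f_U\ne0$, all blocks of $e_A$ and $f_A$ have size at least $2$. By the equality in \eqref{eq:ker}, they have size exactly $2$. Hence $a=2$.

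If $U=B$ and $a=2$, the corollary says that $\rank e_B^2+\rank f_B^2\le1$. In $\so_b$, for $i\le1$,
\begin{equation}\label{eq:sph}
\text{the orbit $(3^i,2^*,1^*)$ of rank $s$ has dimension } s(b-s-1+i).
\end{equation}
Two such orbits with at most one part $3$ between them have total dimension less than $2[b^2/4]=\dim\so_b+[b/2]$. By Lemma~\ref{lm:quot} they do not form a full pair. So this case cannot occur.

Finally, let $\g=\so_N$ and $a\ge3$, so that $A$ is the only large block. The corollary for $\Lambda^2A$ gives $\delta_A=a+1-o$. As $o$ is even, either $\delta_A=a-1$ or $o=0$.

Suppose that $o=0$ and $a=2c$. The types of $e_A$ and $f_A$ dominate $(2^c)$ and $(4,2^{c-2})$ in some order, so $2c+1=\delta_A\ge4c-3$. Hence $a=4$, and the types are $(2,2)$ and $(4)$. If $N>8$, there is a weight space isomorphic to $A$, on which the ranks add up to $5$, contrary to the corollary. If $N=8$, this datum has $d=5$. It is optimal only for the pair {\sf(e)}, since $\m=\g$ gives $d\ge6$ for any larger pair. Triality takes the pair {\sf(e)} to $(5,1^3),(3,1^5)$, so {\sf(e)} will follow from the main assertion. We exclude it from now on.

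To summarise, a nonstandard optimal datum has one of these forms:
\begin{equation}\label{eq:ns}
\m'=(\fsl_2)^c,\ \ \delta=c;\qquad\text{or}\qquad \g=\so_N,\ \ \m'=\fsl_a\ (a\ge3),\ \ \delta=a-1,
\end{equation}
and in both cases $B$ is not large.

\smallskip
{\it Step 3. The algebra $\fsl_N$.}
If both orbits are square-zero, all large blocks have $a=2$, and Step~1 gives {\sf(a)}. Otherwise $J$ contains a cyclic permutation matrix in $\fsl_3$. So $\operatorname{tr}(u^3)$ does not vanish on $J$, which rules out \eqref{eq:ns}.

\smallskip
{\it Step 4. The algebra $\so_N$.}
In case {\sf(d)}, only $\m'=(\fsl_2)^c$ is possible, and the largest $c$ is $p/2-1$. Theorem~\ref{thm:shape} and \eqref{eq:sph} give $\dim H{\cdot}n=4$. The two orbits differ on $\so_4$, so $J$ contains a general element of $\ah$ plus a regular nilpotent element of $\so_4$. Lemma~\ref{lm:curve}{\sf(i)} proves {\sf(d)}.

In the other cases, Step~1, \eqref{eq:ns} and Lemma~\ref{lm:quot} show that $\m$ is standard if and only if $\delta\ge m_0/2$. We use the following formula. A balanced partition of $b$ into $l$ parts, $o$ of them odd, has centraliser of dimension $\frac12(lb-j(l-j)-o)$ in $\so_b$, where $j=b\bmod l$.

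Suppose that $m=N$ is odd. Then $\lb$ dominates the balanced partition with $p-1$ parts. Taking it and $(2^p,1^*)$ in $\m=\g$, we find
\[ 2\delta-m_0\ge p(N-2p-2)+1+j(p-1-j)+o. \]
This is positive for $N\ge2p+3$ and equals $2p-8\ge0$ for $N=2p+1$. So $\m$ is standard.

Otherwise, the largest orbits of $\so(\V_0)$ in $\ov{\co_1}$ and $\ov{\co_2}$ have types
\[ \alpha=(\lb_1,\dots,\lb_{p-1},\lb_p-m+m_0),\qquad \beta=\nu\text{ with some parts $1$ deleted}. \]
Put $\Delta=\dim\co_\alpha+\dim\co_\beta-\dim\so_{m_0}$. We claim that $\m$ is standard if and only if $2\Delta\ge m_0$. One direction holds because $\delta\ge\Delta$ by Lemma~\ref{lm:sub}. Conversely, let $\m$ be standard. If $N=m_0+1$, pass to $\so_{N+1}$, which changes none of $m$, $\alpha$, $\beta$, $\ah$. Then, by Proposition~\ref{prop:stab}, $e$ and $f$ lie in $\so(\V_0)$ and have zero centraliser there. So $J(\co_\alpha,\co_\beta)=\so(\V_0)$, and Lemma~\ref{lm:quot} gives $2\Delta\ge m_0$.

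Put $r=m_0-2p$. For the pair $\lb^\circ\le\alpha$, $(2^p,1^r)\le\beta$, the analogue of $2\Delta-m_0$ equals
\[ (p-1)r-4p+j(p-j)+o. \]
This is $-4p$ if $r=0$. It is $-4$ if $r=2$ or $(p,r)=(2,4)$. It is nonnegative otherwise.

When the value is $-4$, the algebra $\m$ is nonstandard exactly when $\alpha=\lb^\circ$ and $\nu$ is square-zero, because orbit dimensions are even. The parts of $\lb^\circ$ come in pairs, so $\alpha=\lb^\circ$ means that $\lb$ begins with $\lb^\circ$. Here $\lb^\circ$ is $(3,3,2^{p-2})$ or $(4,4)$.

When $r=0$, the orbits $(3,2^{p-2},1)$ and $(3,3,2^{p-4},1,1)$ exceed $(2^p)$ in dimension by $p$ and $2p-2$. Every other orbit above $(2^p)$ lies above the latter one, and so exceeds it by at least $2p$. Hence $\m$ is nonstandard exactly when one of $\alpha,\beta$ is $(2^p)$ and the other is one of these three types.

Altogether, the nonstandard pairs are those in {\sf(b)} and {\sf(c)}.

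In {\sf(c)}, there is a datum in $\fsl_{m/2}$ with $d=m/2-1>m/4$. With $c=p/2$, its types are $(3,2^{c-2},1)$ and $(2^c)$, or $(3,2^{c-1})$ and $(2^c,1)$, or $(4)$ and $(2,1,1)$. By \eqref{eq:ns}, $\m'=\fsl_{m/2}$, and Step~1 gives $n$.

In {\sf(b)}, a block with $a\ge3$ would force two parts of size at least $3$ in $\lb$ or $\nu$. So $\m'=(\fsl_2)^{p/2}$ and $\delta=p/2$. Step~1 gives the component $n_\rho$. Theorem~\ref{thm:shape} and \eqref{eq:sph} show that the orbit of $n'$ has dimension $ip$, which determines it.
\end{proof}

\section{Joins in the exceptional Lie algebras}\label{s:exc}

We use Bala--Carter labels. In the table, an entry ``$\mathbf M$: $\co_2[t]$'' in the row of $\co_1$ means that, for $J(\co_1,\co_2)$, the algebra $\m'$ has type $\mathbf M$ and $\dim H{\cdot}n=t$. No bracket means that $n=0$.

\begin{thm}\label{thm:exc}
The unordered pairs of nonzero nilpotent orbits with $J(\co_1,\co_2)\ne\g$ are those in the following table.
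\end{thm}

{\small
\begin{longtable}{|c|c|p{11.6cm}|}
\hline $\g$&$\co_1$&$\m'$ and $\co_2$\\ \hline
$G_2$&$A_1$&$\mathbf{A_1}$: $A_1$, $\tilde A_1[2]$.\\ \hline
$F_4$&$A_1$&$\mathbf{A_1}$: $A_1$, $\tilde A_1[6]$, $A_1{+}\tilde A_1[12]$, $\tilde A_2[14]$.\newline
$\mathbf{A_2}$: $A_2$, $A_2{+}\tilde A_1[4]$, $\tilde A_2{+}A_1[6]$.\quad $\mathbf{B_3}$: $B_2$, $C_3(a_1)[2]$.\\ \cline{2-3}
&$\tilde A_1$&$\mathbf{B_2}$: $\tilde A_1$, $A_1{+}\tilde A_1[6]$.\quad $\mathbf{B_3}$: $A_2$.\quad $\mathbf{C_3}$: $\tilde A_2$.\\ \hline
$E_6$&$A_1$&$\mathbf{A_1}$: $A_1$, $2A_1[10]$, $3A_1[18]$.\newline
$\mathbf{A_2}$: $A_2$, $A_2{+}A_1[4]$, $2A_2[6]$, $A_2{+}2A_1[8]$, $2A_2{+}A_1[12]$.\newline
$\mathbf{A_3}$: $A_3$, $A_3{+}A_1[4]$.\quad $\mathbf{D_4}$: $D_4(a_1)$, $D_4$.\quad $\mathbf{D_5}$: $A_4$.\\ \cline{2-3}
&$2A_1$&$\mathbf{2A_1}$: $2A_1$, $3A_1[8]$.\quad $\mathbf{A_3}$: $A_2$.\quad $\mathbf{A_4}$: $A_2{+}A_1$.\quad $\mathbf{A_5}$: $2A_2$.\newline $\mathbf{D_5}$: $A_2{+}2A_1$, $A_3$.\\ \cline{2-3}
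&$3A_1$, $A_2$&$\mathbf{D_4}$: $3A_1$, $A_2$.\\ \hline
$E_7$&$A_1$&$\mathbf{A_1}$: $A_1$, $2A_1[18]$, $(3A_1)''[20]$, $(3A_1)'[30]$, $4A_1[36]$.\newline
$\mathbf{A_2}$: $A_2$, $A_2{+}A_1[10]$, $A_2{+}2A_1[16]$, $A_2{+}3A_1[18]$, $2A_2[18]$, $2A_2{+}A_1[24]$.\newline
$\mathbf{A_3}$: $A_3$, $(A_3{+}A_1)''[2]$, $(A_3{+}A_1)'[8]$, $A_3{+}2A_1[10]$.\newline
$\mathbf{D_4}$: $D_4(a_1)$, $D_4(a_1){+}A_1[2]$, $A_3{+}A_2[4]$, $A_3{+}A_2{+}A_1[6]$, $D_4$, $D_4{+}A_1[6]$.\newline
$\mathbf{D_5}$: $A_4$.\quad $\mathbf{D_6}$: $(A_5)''$.\quad $\mathbf{E_6}$: $A_4{+}A_1$, $D_5(a_1)$.\\ \cline{2-3}
&$2A_1$&$\mathbf{2A_1}$: $2A_1$, $(3A_1)''[2]$, $(3A_1)'[12]$, $4A_1[18]$.\quad $\mathbf{A_3}$: $A_2$.\quad $\mathbf{A_4}$: $A_2{+}A_1$.\newline
$\mathbf{D_5}$: $A_2{+}2A_1$, $A_2{+}3A_1[2]$, $A_3$.\quad $\mathbf{D_6}$: $2A_2$, $(A_3{+}A_1)''$.\\ \cline{2-3}
&$(3A_1)''$&$\mathbf{2A_1}$: $(3A_1)'[14]$.\quad $\mathbf{(3A_1)''}$: $(3A_1)''$, $4A_1[16]$.\quad $\mathbf{A_3}$: $A_2[2]$.\newline
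$\mathbf{(A_5)''}$: $A_2{+}A_1$.\quad $\mathbf{D_6}$: $A_2{+}2A_1$, $A_2{+}3A_1[2]$, $2A_2$, $A_3$, $(A_3{+}A_1)''$.\\ \cline{2-3}
&$(3A_1)'$, $A_2$&$\mathbf{D_4}$: $(3A_1)'$, $A_2$, $4A_1[6]$.\quad $\mathbf{E_6}$: $A_2{+}A_1$.\\ \hline
$E_8$&$A_1$&$\mathbf{A_1}$: $A_1$, $2A_1[34]$, $3A_1[54]$, $4A_1[70]$.\newline
$\mathbf{A_2}$: $A_2$, $A_2{+}A_1[22]$, $A_2{+}2A_1[32]$, $A_2{+}3A_1[40]$, $2A_2[42]$, $2A_2{+}A_1[48]$, $2A_2{+}2A_1[54]$.\newline
$\mathbf{A_3}$: $A_3$, $A_3{+}A_1[16]$, $A_3{+}2A_1[24]$.\newline
$\mathbf{D_4}$: $D_4(a_1)$, $D_4(a_1){+}A_1[10]$, $A_3{+}A_2[12]$, $A_3{+}A_2{+}A_1[16]$, $D_4(a_1){+}A_2[18]$, $2A_3[22]$, $D_4$, $D_4{+}A_1[16]$.\newline
$\mathbf{D_5}$: $A_4$.\quad $\mathbf{E_6}$: $A_4{+}A_1$, $A_4{+}2A_1[4]$, $D_5(a_1)$.\newline
$\mathbf{E_7}$: $A_4{+}A_2$, $A_4{+}A_2{+}A_1[2]$, $A_5$, $D_5(a_1){+}A_1$, $D_4{+}A_2[2]$, $E_6(a_3)$, $D_5$.\\ \cline{2-3}
&$2A_1$&$\mathbf{2A_1}$: $2A_1$, $3A_1[20]$, $4A_1[36]$.\quad $\mathbf{A_3}$: $A_2$.\quad $\mathbf{A_4}$: $A_2{+}A_1$.\newline
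$\mathbf{D_5}$: $A_2{+}2A_1$, $A_2{+}3A_1[8]$, $A_3$.\quad $\mathbf{D_6}$: $2A_2$.\newline $\mathbf{E_7}$: $2A_2{+}A_1$, $A_3{+}A_1$, $D_4(a_1)$, $D_4$.\\ \cline{2-3}
&$3A_1$, $A_2$&$\mathbf{D_4}$: $3A_1$, $A_2$, $4A_1[16]$.\quad $\mathbf{E_6}$: $A_2{+}A_1$.\quad $\mathbf{E_7}$: $A_2{+}2A_1$, $A_3$.\\ \hline
\end{longtable}}

\begin{proof}
The table is a finite evaluation of \eqref{eq:min}. An orbit of a Levi subalgebra keeps its Bala--Carter label in $\g$. So $\dim(\ov\co\cap\m)$ can be read from the orbit dimensions and the Hasse diagrams \cite[IV.2]{Sp}. The bracket is then $\dim\co_1+\dim\co_2-\delta-\dim G/H$, by Theorem~\ref{thm:shape}.

For example, take $(2A_1,A_2{+}A_1)$ in $E_8$. The types $A_3,A_4,A_5,D_5,D_6,E_6$ give $d=3,4,3,3,2,0$. The maximum over all types is $12+16-24=4$, attained at $A_4$. Then $\h=\fsl_5$, and the bracket is $92+136-4-224=0$.

Every pair missing from the table dominates one of the following pairs, for which the optimal $\m$ is $\g$:
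\begin{itemize}
\item[--] $G_2$: $(A_1,G_2(a_1))$, $(\tilde A_1,\tilde A_1)$;
\item[--] $F_4$: $(A_1,F_4(a_3))$, $(\tilde A_1,A_2{+}\tilde A_1)$, $(A_1{+}\tilde A_1,A_1{+}\tilde A_1)$;
\item[--] $E_6$: $(A_1,A_4{+}A_1)$, $(2A_1,2A_2{+}A_1)$, $(3A_1,A_2{+}A_1)$;
\item[--] $E_7$: $(A_1,A_4{+}A_2)$, $(2A_1,2A_2{+}A_1)$, $((3A_1)',A_2{+}2A_1)$, $(4A_1,4A_1)$;
\item[--] $E_8$: $(A_1,A_4{+}A_3)$, $(2A_1,2A_2{+}2A_1)$, $(3A_1,A_2{+}3A_1)$, $(4A_1,4A_1)$. \qedhere
\end{itemize}
\end{proof}

\begin{rmk}
The bracket determines $n$ up to $\tilde L$, apart from the cases below. In each of them, Lemma~\ref{lm:curve}{\sf(i)} leaves a single orbit of the given dimension. It is applied to the join inside the indicated Levi subalgebra, or to a smaller pair.
\begin{itemize}
\item[--] $F_4$, $(A_1,\tilde A_2)$: $n$ has type $(4,1,1)$. Use $C_3$.
\item[--] $E_6$, $(A_1,3A_1)$: type $(2^3)$. Use $D_4$.
\item[--] $E_7$, $\co_1=A_1$, $\h=\so_{12}$: for $(3A_1)'$, the orbit $(2^6)$ that lies in $(3A_1)'$; for $4A_1$, type $(3,2^4,1)$. Use $D_4$.
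\item[--] $E_7$, $\co_1=A_1$, $\h=\fsl_6$: for $A_2{+}3A_1$, $2A_2$, $2A_2{+}A_1$, the types are $(2^3)$, $(3,1^3)$, $(3,3)$. Use $A_2{+}3A_1$, $2A_2$, $E_6$, respectively.
\item[--] $E_7$, $\co_1=A_1$, $\h=\fsl_4\oplus\fsl_2$: for $(A_3{+}A_1)'$ and $A_3{+}2A_1$, the $\fsl_4$-component has type $(2,2)$. Use $D_5$.
\item[--] $E_7$, $\h=\so_8\oplus\fsl_2$, where $\m'\oplus\so_8\subset\so_{12}$: the $\so_8$-component has type $(3,1^5)$ if $\co_2=(3A_1)'$, and $(3,2^2,1)$ if $\co_2=4A_1$. Use $D_6$ and, in the latter case, the pair $(2A_1,(3A_1)'')$.
\item[--] $E_8$, $(2A_1,4A_1)$: type $(3,2^4,1)$. Use $E_7$.
\end{itemize}
\end{rmk}

\section{Higher secant varieties}\label{s:sec}

The next theorem completes the results of \cite{O,BD}.

\begin{thm}\label{thm:sec}
Let $\co$ be a nonzero nilpotent orbit and $k\ge3$.
\begin{itemize}
\item[\sf(i)] Let $\g$ be as in Section~\ref{s:cl} and let $\co$ have matrix rank $s$. Then $\CS_k(\co)=\{u\in\g\mid\rank u\le ks\}$, with two exceptions, both for $k=3$. They are the minimal orbit of $\so_N$, where $\m'=\fsl_3$, and the orbits $(2^4)$ of $\so_8$, where $\m'=\fsl_4$.
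\item[\sf(ii)] Let $\g$ be exceptional. Then $\CS_k(\co)=\g$, with two exceptions, both for the minimal orbit. They are $k=3$ and $\g\ne G_2$, where $\m'$ has type $A_2$, and $k=4$ and $\g=E_6,E_7,E_8$, where $\m'$ has type $D_4$.
\end{itemize}
In all the exceptions, $n=0$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:prod}, $\CS_k(\co)=J(\co^{*(k-1)},\co)$.

{\sf(i)} Suppose that $\CS_{k-1}(\co)\ne\g$ is the variety of elements of rank at most $R=(k-1)s$. Then $\co^{*(k-1)}$ has type $(R+1,1^*)$, or type $(R,2,1^*)$ for $\fsp_N$ and even $R$. None of the exceptions of Theorem~\ref{thm:cl} applies. That theorem shows that $\CS_k(\co)$ is the variety of elements of rank at most $R+s$.

The same theorem starts the induction at $k=2$, unless $\co$ is square-zero in $\fsl_N$ or $\so_N$. For those orbits, $\co*\co$ is given in \cite[\S7.2]{P}. In $\fsl_N$ it is $(2s+1,1^*)$ or $(N)$, and we proceed as before. In $\so_N$ it is $(s+1,s+1,1^*)$, $(s+1,s-1,1)$ or $(s,s)$. Theorem~\ref{thm:cl} then gives the claim for $k=3$, unless $s=2$ or $(N,s)=(8,4)$.

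If $s=2$, case {\sf(c)} gives $\CS_3(\co)$. Also $\CS_4(\co)=\CS_2(\co_{(3,3,1^*)})$ is the variety of elements of rank at most $8$, so the induction resumes. If $(N,s)=(8,4)$, triality reduces the claim to the orbit $(3,1^5)$.

{\sf(ii)} For the minimal orbit, $A_1*A_1$ is $G_2(a_1)$ in $G_2$ and $A_2$ otherwise \cite[\S7.2]{P}. So, for $\g\ne G_2$, we have $\CS_3=J(A_1,A_2)$ and $\CS_4=J(A_2,A_2)$, and Theorem~\ref{thm:exc} applies. In $E_6,E_7,E_8$, the orbit $A_1*A_2$ has dimension $60,96,168$. It is too large to be paired with $A_2$ in the table, so $\CS_5=J(A_2,A_1*A_2)=\g$.

Any other orbit dominates $2A_1$ or $\tilde A_1$. In $G_2$, already $\CS_2(\tilde A_1)=\g$. In $F_4,E_6,E_7,E_8$, the square of this orbit has dimension $40,60,100,180$. This again exceeds the dimensions of its partners in the table, so $\CS_3=\g$.
\end{proof}

Together with \cite[Theorem 3.10]{P} for $k=2$, this gives the exact range in which Panyushev's description of the secant variety persists.

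\begin{cl}
Let $\co$ be a nonzero nilpotent orbit in a simple Lie algebra, and $k\ge2$. Then $\CS_k(\co)=\ov{G{\cdot}\ah}$, unless $\g\simeq\fsp_N$ and $k\cdot\rank(e)$, $e\in\co$, is odd and less than $N$. In that case, $n$ is a long root vector of $\h$.
\end{cl}

\end{document}
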